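\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\dd}{\mathrm d}
\newcommand{\tg}{\mathsf t}
\newcommand{\KK}{\mathcal K}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\WW}{\mathcal W}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SDiff}{\mathrm{SDiff}_0(\T^3)}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\lspan}{span}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
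\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A necessary and sufficient condition for the approximate controllability of the 3D Navier--Stokes and Euler systems by Fourier modes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all finite families of Fourier modes, with arbitrary wave vectors, phases and polarisations, by which the velocity and the particle positions of an incompressible fluid on the 3D torus can be approximately controlled. Controllability holds if and only if the modes have no common Euclidean symmetry and do not all lie in one eigenspace of the curl. Absence of symmetry remains necessary and sufficient when arbitrary analytic forces are added to three independent interacting modes. The smallest possible number of modes is three. The proof replaces the computation of brackets in Fourier space by a study of the Reynolds stresses of wave packets.
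\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

We consider an incompressible fluid on $\T^3=\R^3/2\pi\Z^3$ driven by a given force~$h$ and a control $\eta$:
\begin{equation}\label{NS}
\p_tu-\nu\Delta u+u\cdot\nabla u+\nabla p=h+\eta,\qquad \diver u=0,\qquad u(0)=u_0.
\end{equation}
The viscosity $\nu\ge0$ may vanish, so the Euler system is included. Agrachev and Sarychev discovered that a few Fourier modes in the force can be enough to steer the whole velocity field. The aim of this paper is to decide exactly which modes have this property.

Let $X$ be the space of smooth divergence-free fields on $\T^3$ with zero mean, and let $\phi^u_t$ be the flow of a time-dependent field $u$. We denote by $\SDiff$ the group of maps $\phi^u_1$ with $u\in C^\infty([0,1],X)$. These are the configurations that a fluid with zero mean velocity can occupy. Given a subspace $E\subset X$, we say that \eqref{NS} is {\it approximately controllable by an $E$-valued control} if for any $T,\e>0$, $k\ge1$, $h\in C^\infty([0,T],X)$, $u_0,u_1\in X$ and $\psi\in\SDiff$ there is $\eta\in C^\infty([0,T],E)$ such that \eqref{NS} has a smooth solution on $[0,T]$ and
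$$
\|u(T)-u_1\|_{H^k}+\|\phi^u_T-\psi\|_{C^k}<\e .
$$

A {\it plane wave} with wave vector $m\in\Z^3\setminus\{0\}$ is a non-zero field
$$
a\cos(m\cdot x)+b\sin(m\cdot x),\qquad a,b\in\R^3,\quad a\cdot m=b\cdot m=0 .
$$
An isometry $\si(x)=Qx+\tau$ of $\T^3$ acts on fields by $\si_*v=(Qv)\circ\si^{-1}$. We call $\si\ne\Id$ a {\it symmetry of $E$} if $\si_*v=v$ for every $v\in E$.

\begin{mtheorem}
Let $\nu\ge0$, and let $E$ be spanned by finitely many plane waves. Then \eqref{NS} is approximately controllable by an $E$-valued control if and only if $E$ has no symmetry and is not contained in an eigenspace of $\curl$.
\end{mtheorem}

Both obstructions are evident. A fluid starting from rest keeps every symmetry of the force, and the nonlinear term is a gradient on an eigenspace of $\curl$. The theorem says that there are no other obstructions. It is a special case of Theorem~\ref{T1}, in which $E$ may also contain arbitrary analytic fields. For example, the three waves
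\begin{equation}\label{three}
(0,1,1)\cos x_1,\qquad (1,0,1)\cos x_2,\qquad(\cos x_3,\sin x_3,0)
\end{equation}
control the system, and two waves never do. We also show that Hörmander's bracket condition holds for all such spaces (Corollary~\ref{Hor}).

\smallskip
Controllability by low modes was proved by Agrachev and Sarychev \cite{AS05,AS06} in 2D, by Shirikyan \cite{Sh06} for the 3D Navier--Stokes (NS) system, and by Nersisyan \cite{Ns10} for the 3D Euler system; see also \cite{GHM18,PR19,N21}. The related bracket condition was studied by Romito \cite{R04} and by Hairer and Mattingly \cite{HM06,HM11}.

The closest work is that of Nersesyan \cite{N15}, who added the control of Lagrangian trajectories. He proved that the space of {\it all} plane waves with wave vectors in a given finite set is saturating if and only if this set generates $\Z^3$, and he gave examples of dimension $8$ and $6$. He also asked for a characterisation of the saturating spaces of the form
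\begin{equation}\label{Ecs}
\lspan\{a_m\cos(m\cdot x),\ b_n\sin(n\cdot x): m\in\KK_c,\ n\in\KK_s\}.
\end{equation}
Saturation is a sufficient condition for controllability. We characterise controllability itself, and Corollary~\ref{arith} gives the answer for the spaces \eqref{Ecs} in arithmetic terms.

There has recently been much progress on forces localised in space, both finite-dimensional \cite{NR,loc} and in domains with no-slip walls \cite{noslip,HLZZ}. In those works the profile of the force is constructed for the purpose. Here it is prescribed, and the question is whether it works.

Our result has the following limits. It concerns smooth data and the state at the final time; we do not prove the tracking of whole paths obtained in \cite{N15}, nor saturation in the strict sense of that paper. The classification of spaces that contain no plane waves remains open.

\smallskip
Let us describe the proof. In the earlier criteria on the torus, $E$ is invariant under translations. This allows one to separate the frequencies $m+n$ and $m-n$ and to generate the modes one at a time. For a general family of waves there are three new difficulties. The brackets are sums of many modes. The nonlinearity is quadratic, so most directions are available with only one sign. Finally, the waves may all be invariant under an affine map that is not an isometry. Such a hidden symmetry commutes with the flows of all the forces, and it has to be broken by the pressure.

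We introduce the cone $K$ of vectors that can be added to the velocity in an arbitrarily short time, and we consider a distribution $z$ that is non-negative on~$K$. Its strain $S(z)$ is then non-negative on the Reynolds stress $u\otimes u$ of any $u\in K\cap(-K)$. We prove that $S(z)=0$ in four stages.
\begin{enumerate}
\item The critical layers of one plane wave produce wave packets. Their stress exerts no force, and this turns inequalities into equalities.
\item The other waves localise these packets to a ball and finitely many affine images of it.
\item The symbol of the pressure has poles that depend on the metric. They separate the images that are not isometric. The absence of symmetry separates the remaining ones, so $S(z)=0$ in a ball.
\item The potential flows generated in that ball propagate the equality to $\T^3$.
\end{enumerate}
Enlarging a control system by scaling limits is an idea of geometric control theory \cite{JK85,AS05,GHM18}. The use of wave stresses modulo pressure is familiar from convex integration \cite{DS13}; it is combined with the strain of an adjoint state in~\cite{HLZZ}. We also use classical facts on Rayleigh's equation \cite{DR} and on geometric optics \cite{LH91,V96}, and a theorem of Kishimoto and Yoneda \cite{KY22}.

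\subsection*{Notation}
The space $X$ carries the $C^\infty$ topology, and $X_\C$ is its complexification. We denote by $\Pi$ the Leray projection onto $X$, and by $P_\xi$ the orthogonal projection of $\R^3$ onto $\xi^\perp$. We set $L=-\Delta$, $a\odot b=\frac12(a\otimes b+b\otimes a)$, $[g,g']=g\cdot\nabla g'-g'\cdot\nabla g$, and
$$
B(u)=\Pi\diver(u\otimes u),\qquad A_gu=A_ug=\Pi(g\cdot\nabla u+u\cdot\nabla g).
$$
An affine map $\si(x)=Qx+\tau$ acts on tensor fields by $\si_*R=(QRQ^T)\circ\si^{-1}$. The symbol $O(N^{-\infty})$ stands for a field all of whose $C^k$ norms decay faster than any power of $N$.

\section{Preliminaries}

\subsection{Stability of smooth solutions}
On a compact time interval $J$, consider the problem
\begin{equation}\label{gen}
\dot w+\mu Lw+\alpha B(w)+A_\zeta w=f,\qquad w(0)=w_0 .
\end{equation}
Its data are $\mu\ge0$, $\alpha\in\R$, $w_0\in X$, and $X$-valued functions $\zeta,f\in\bigcap_kL^\infty(J,H^k)$. The next result follows from the usual $H^k$ energy estimates; see \cite{K72}, \cite[Theorem~1.3]{N15} and \cite[Theorem~2.1]{Ns10}.

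\begin{proposition}\label{stab}
The set of data for which \eqref{gen} has a solution $w\in C(J,X)$ is open. On this set the solution is unique and depends continuously on the data.
\end{proposition}

If $u$ solves \eqref{NS} and $\zeta=\int_0^t\eta$, then $w=u-\zeta$ solves \eqref{gen} with $\mu=\nu$, $\alpha=1$ and $f=h-\nu L\zeta-B(\zeta)$. Recall also that the flow $\phi^u$ depends continuously, in every $C^k$, on $u\in L^1(J,X)$.

\subsection{Oscillating fields}
Let $\varphi$ be a {\it phase}, that is, a smooth real function without critical points on an open set $\Omega\subset\T^3$. We write $u_N\sim ae^{iN\varphi}$ if
$$
u_N=a_Ne^{iN\varphi}+O(N^{-\infty})\quad\text{as }N\to\infty,
$$
where the $a_N$ are supported in a fixed compact subset of $\Omega$ and converge to $a$ in $C^\infty$. We use the following standard rules of geometric optics \cite{LH91,V96}. In (W2) and (W3) we assume that $u_N\in X_\C$ and $g,g'\in X$.
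\begin{itemize}
\item[(W1)] $\Pi u_N\sim(P_{\nabla\varphi}a)e^{iN\varphi}$.
\item[(W2)] $N^{-1}A_gu_N\sim i(g\cdot\nabla\varphi)ae^{iN\varphi}$ and $N^{-1}[A_g,A_{g'}]u_N\sim i([g,g']\cdot\nabla\varphi)ae^{iN\varphi}$. If $g\cdot\nabla\varphi\equiv0$, then $A_gu_N\sim P_{\nabla\varphi}(g\cdot\nabla a+a\cdot\nabla g)e^{iN\varphi}$.
\item[(W3)] $e^{sA_g}u_N\sim a_se^{iN\varphi_s}$, where $\varphi_s=\varphi\circ\phi^g_s$, $a_0=a$, and
$$
\p_sa_s=g\cdot\nabla a_s+a_s\cdot\nabla g-2\,\frac{\nabla\varphi_s\cdot(a_s\cdot\nabla g)}{|\nabla\varphi_s|^2}\,\nabla\varphi_s .
$$
\end{itemize}
They hold because $\Pi$ and $A_g-g\cdot\nabla$ act as pseudodifferential operators of order zero. The equation in (W3) is a linear ODE along the trajectories of $g$. Thus $a\mapsto a_s$ is a bijection from the test fields orthogonal to $\nabla\varphi$ onto those orthogonal to $\nabla\varphi_s$.

\section{Approximate controllability of the NS and Euler systems}

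Our main result is the following.

\begin{theorem}\label{T1}
Let $\nu\ge0$, and let $E\subset X$ be a finite-dimensional space of real-analytic fields satisfying the condition
\begin{itemize}
\item[\rm(H)] the wave vectors of the plane waves in $E$ span $\R^3$, and these waves do not all lie in one eigenspace of $\curl$.
\end{itemize}
Then \eqref{NS} is approximately controllable by an $E$-valued control if and only if $E$ has no symmetry.
\end{theorem}

We deduce it from a statement in which neither the viscosity nor the control appears.

\begin{definition}\label{D}
Let $K\subset X$ be a closed convex cone and $V=K\cap(-K)$. We say that $K$ is {\it $E$-stable} if
\begin{itemize}
\item[(a)] $E\subset V$;
\item[(b)] $-B(v)\in K$ for all $v\in V$;
\item[(c)] $e^{sA_g}V\subset V$ for all $s\in\R$, whenever $g\in V$ and $B(g)\in V$.
\end{itemize}
\end{definition}

\begin{theorem}\label{T2}
Let $E$ satisfy the hypotheses of Theorem~\ref{T1} and have no symmetry. Then the only $E$-stable cone is $X$.
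\end{theorem}

This theorem is proved in Section~\ref{S3}. It also gives the bracket condition used in \cite{HM11}.

\begin{corollary}\label{Hor}
Let $E$ be a finite-dimensional space of trigonometric polynomials in $X$ that satisfies {\rm(H)} and has no symmetry. Then the smallest subspace that contains $E$ and is invariant under $(u,v)\mapsto A_uv$ is dense in $X$.
\end{corollary}

\begin{proof}
The closure $V$ of this subspace satisfies (a) and (b). For trigonometric polynomials $g,v\in V$ we have $\deg A_gv\le\deg g+\deg v$ and $\|A_gv\|_{L^2}\le C_g(1+\deg v)\|v\|_{L^2}$. Hence the series for $e^{sA_g}v$ converges in $X$ for $|s|<s_0$, where $s_0>0$ depends only on $g$. Property (c) follows by density in $v$, the group law, and continuity in $g$.
\end{proof}

The link with control theory is the next result.

\begin{proposition}\label{P0}
For any $\nu$, $T$, $h$ and $E$ there is an $E$-stable cone $K$ with the following property. Let $u$ be a smooth solution of \eqref{NS} on $[t_0,t_1]\subset[0,T]$ with a smooth $V$-valued control. Then $u(t_1)$ and the flow of $u$ over $[t_0,t_1]$ can be approximated, in all $H^k$ and $C^k$, by solutions issued from $u(t_0)$ with smooth $E$-valued controls.
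\end{proposition}

\begin{proof}
Write $u\leadsto(u',\psi)$ if, starting from $u$ at any time $t_0\in[0,T)$, one can reach any neighbourhood of $u'$ in an arbitrarily short time, using an $E$-valued control, with a flow arbitrarily close to $\psi$. By Proposition~\ref{stab}, controls can be smoothed, and the effect of a fixed control depends continuously on the initial state and the starting time. Approximate motions can therefore be concatenated, the controls being chosen from the last to the first. It follows that
$$
K=\{v\in X:\ u\leadsto(u+sv,\Id)\ \text{ for all }u\in X,\ s\ge0\}
$$
is a closed convex cone. Applying the control $sv/\de$ for a time $\de\to0$ proves (a).

{\it Step~1: $V$-valued controls}. Let $u=w+\zeta$, where $\zeta=\int_{t_0}^t\eta$. Approximate $\zeta$ uniformly by $V$-valued step functions $\zeta_n$ that equal $\zeta(t_1)$ near $t_1$, and let $w_n$ be the corresponding solutions of \eqref{gen}. By Proposition~\ref{stab}, $w_n+\zeta_n\to u$ uniformly. The field $w_n+\zeta_n$ solves the system with $\eta=0$, apart from finitely many jumps at times in $[t_0,t_1)$. These jumps belong to $V$, so each can be realised approximately in a short time. This proves the approximation property.

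{\it Step~2: proof of} (b). Let $v\in V$. Add $\de^{-1/2}v$ to $u$, let the fluid evolve with $\eta=0$ for a time $s\de$, and subtract $\de^{-1/2}v$. In the time $(t-t_0)/\de$, the difference $w$ between the velocity and $\de^{-1/2}v$ satisfies
$$
\dot w+\de\nu Lw+\de B(w)+\de^{1/2}A_vw=\de h-\de^{1/2}\nu Lv-B(v).
$$
As $\de\to0$, we have $w(s)\to u-sB(v)$, and the flow tends to $\Id$.

{\it Step~3: proof of} (c). Let $g,B(g)\in V$ and $s>0$. Add $g/\de$ to $u$, apply the $V$-valued control $B(g)/\de^2$ for a time $s\de$, and subtract $g/\de$. The rescaled equation is now
$$
\dot w+\de\nu Lw+\de B(w)+A_gw=\de h-\nu Lg .
$$
Letting $\de\to0$ and using Step~1, we get
$$
u\leadsto\Big(e^{-sA_g}u-\nu\int_0^se^{-rA_g}Lg\,\dd r,\ \phi^g_s\Big).
$$
Perform this motion, add a vector $v\in V$, and perform the same motion with $-g$ in place of $g$. The flows and the viscous terms cancel, and we obtain $u\leadsto(u+e^{sA_g}v,\Id)$. Negative values of $s$ are reached by changing the sign of~$g$.
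\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
If $\si$ is a symmetry of $E$ and $h=u_0=0$, then $\si_*u(t)=u(t)$ by uniqueness. The fields fixed by $\si$ form a proper closed subspace, so the system is not controllable.

Suppose that $E$ has no symmetry. Theorem~\ref{T2} shows that $K=X$ in Proposition~\ref{P0}. Take a smooth path in $X$ whose flow at time $T$ is $\psi$. Modify it on short intervals near $0$ and $T$ so that it joins $u_0$ to $u_1$; this changes the flow by an arbitrarily small amount. The new path solves \eqref{NS} with a smooth $X$-valued control, and Proposition~\ref{P0} completes the proof.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
A symmetry prevents controllability, as above. If $E$ lies in an eigenspace of $\curl$ and $h=u_0=0$, then the solution stays in $E$. Conversely, if $E$ has no symmetry, then its wave vectors span $\R^3$, since otherwise a translation would be a symmetry. Thus Theorem~\ref{T1} applies.
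\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S3}

\subsection{Null tensors and amplitudes}
Fix an $E$-stable cone $K$ and put $V_\C=V+iV$. Let $Z$ be the set of divergence-free distributions $z$ with zero mean such that $\langle z,v\rangle\ge0$ for all $v\in K$. By the Hahn--Banach theorem, $V$ is the annihilator of $Z$, and it suffices to prove that $Z=\{0\}$.

Let $S(z)=\frac12(\nabla z+\nabla z^T)$. For a smooth symmetric tensor field $R$ we have $\langle S(z),R\rangle=-\langle z,\Pi\diver R\rangle$. We call $R$ {\it positive} if this number is non-negative for all $z\in Z$, and {\it null} if it is zero for all $z\in Z$. Thus a complex tensor $R$ is null if and only if $\Pi\diver R\in V_\C$. Divergence-free tensors are null, and so are the isotropic tensors $q(x)I$. By (b), $u\otimes u$ is positive for every $u\in V$.

We call $g\in V$ {\it good} if $g\otimes g$ is null. The plane waves in $E$ are good. By~(c), if $g$ is good, then $V_\C$ is invariant under $e^{sA_g}$, and hence under $A_g$.

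Given a phase $\varphi$, we call $a$ an {\it amplitude} if $u_N\sim ae^{iN\varphi}$ for some $u_N\in V_\C$. The amplitudes with a given phase form a complex vector space. When $g$ and $g'$ are good, rules (W2) and (W3) turn amplitudes into amplitudes.

\begin{lemma}\label{L}
{\rm(i)} If $a$ is an amplitude, then $\Re(a\otimes\bar a)$ is positive. If this tensor is null, then $a'\odot\bar a$ is null for every amplitude $a'$ with the same phase.

{\rm(ii)} Let $R\in C^\infty_c(\Omega)$ be such that $Re^{iN\varphi}$ is null for all $N$. Then $P_{\nabla\varphi}R\nabla\varphi$ is an amplitude. If $R\nabla\varphi=0$, then so is $P_{\nabla\varphi}\diver R$.
\end{lemma}

\begin{proof}
(i) The tensor $\Re(u_N\otimes\bar u_N)$ is positive and converges to $\Re(a\otimes\bar a)$ in~$C^\infty$. For the second assertion, apply the first to $a+\de a'$ and let $\de\to0$ in $\C$.

(ii) Apply (W1) to $\Pi\diver(Re^{iN\varphi})=\Pi\big((iNR\nabla\varphi+\diver R)e^{iN\varphi}\big)$.
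\end{proof}

\subsection{Wave packets generated by a plane wave}
Kishimoto and Yoneda \cite{KY22} proved that a real stationary Euler flow with zero mean and finitely many Fourier modes, whose frequencies span $\R^3$, is an eigenfield of $\curl$. If $B$ vanished on the span of the plane waves in $E$, this theorem would apply to a generic element of the span, in contradiction with (H). Hence there are plane waves $e,e^\flat\in E$ with $A_ee^\flat\ne0$.

Let $m$ and $n$ be their wave vectors. The functions $e\cdot n$ and $e^\flat\cdot m$ cannot both vanish identically, so we may assume that $e\cdot n\not\equiv0$. Choosing a constant $\theta$ suitably, we write
$$
y=m\cdot x+\theta,\qquad e=U(y),\qquad f(y)=n\cdot U(y)=\kappa\cos y,\quad\kappa>0 .
$$

\begin{proposition}\label{P1}
There is an open interval $\mathcal I\Subset(0,\kappa)$ with the following property. On $\Omega=\{|f|\in \mathcal I\}$ there are a smooth real unit vector $\tg=\tg(y)\perp m$ and a smooth complex function $\beta\not\equiv0$, with $|\beta|$ depending only on $y$, such that $\chi(|f|)\beta\tg$ is an amplitude with phase $\varphi=-|f|$ for every $\chi\in C^\infty_c(\mathcal I)$.
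\end{proposition}

\begin{proof}
{\it Step~1}. The operator $A=A_e$ preserves the spaces $H_\pm$ of divergence-free fields $w(y)e^{\pm in\cdot x}$, and $e^\flat=e_++e_-$ with $e_\pm\in H_\pm$. We describe $H_+$. The formulas for $H_-$ are obtained by changing the sign of $n$, and hence of $f$. Put
$$
p=m\times n,\quad n'=P_mn,\quad q=U'\cdot p,\quad v=w\cdot m,\quad\omega=w\cdot p,\quad\rho=Dv,
$$
where $D=|m|^2\p_y^2+2i(m\cdot n)\p_y-|n|^2$ multiplies $e^{ijy}$ by $-|n+jm|^2$. Incompressibility gives
\begin{equation}\label{w}
w=v\,\frac m{|m|^2}+\Big(iv'-\frac{m\cdot n}{|m|^2}\,v\Big)\frac{n'}{|n'|^2}+\omega\,\frac p{|p|^2}.
\end{equation}
We have $Au=\Pi(ifu+(u\cdot m)U')$ on $H_+$. Eliminating the pressure and using $f''=-f$, we get the Rayleigh--Squire form
\begin{equation}\label{RS}
A(\rho,\omega)=\big(if(\rho+|m|^2v),\ if\omega+qv\big).
\end{equation}
On the Fourier coefficients $W_j=(\rho_j,\omega_j)$ this reads
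\begin{equation}\label{rec}
(AW)_j=M^+_{j-1}W_{j-1}+M^-_{j+1}W_{j+1}.
\end{equation}
The matrices $M_j^\pm$ are triangular, with diagonal $\frac{i\kappa}2(1-|m|^2/|n+jm|^2,\,1)$, and they tend to $\frac{i\kappa}2I$ as $|j|\to\infty$.

We claim that the degrees of $A^le_+$, $l\ge0$, are unbounded. Suppose not, and let $j\ge0$ and $-j'\le0$ be the extreme indices that occur. Then $M^+_j$ and $M^-_{-j'}$ are singular, so $|n+jm|=|n-j'm|=|m|$. Since $n$ is not parallel to $m$, this forces $j+j'<2$, whence $|n|=|m|$. By \eqref{RS}, we then have $Ae_+=(0,\omega)$, with $\omega\neq0$. Thus $A^{l+1}e_+=(0,(if)^l\omega)$ has unbounded degree, a contradiction.

{\it Step~2}. By \eqref{RS}, $A$ is a compact perturbation of multiplication by $\pm if$ on $H_\pm$. So $u_\la=(A-i\la)^{-1}e^\flat$ is meromorphic in $\Im\la>0$, with values in every $H^k$. For $z\in Z$, the Neumann series gives $\langle z,u_\la\rangle=0$ for large $\la$, and hence for all $\la$. Thus $u_\la\in V_\C$. The $H_+$-component of $u_\la$ satisfies
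\begin{equation}\label{ODE}
i(f-\la)Dv+i|m|^2fv=r_1,\qquad i(f-\la)\omega+qv=r_2,
\end{equation}
where $r_1,r_2$ are constants.

Fix $\la_0\in(0,\kappa)$. For $\Im\la>0$, the first equation has no singular point between the real axis and the curve $\{y+i\sin y\}$. For complex $\la$ near $\la_0$, it has none on that curve. The periodicity of $v$ is a $2\times2$ linear system for the Cauchy data at $y=0$. Computing the system along the curve, we see that its coefficients are holomorphic near $\la_0$. Its determinant does not vanish identically, because $A-i\la$ is invertible off a discrete set. After moving $\la_0$ slightly, the Cauchy data are therefore holomorphic in a disc centred at $\la_0$. We arrange the same for $H_-$, and take for $\mathcal I$ a small interval around $\la_0$.

The two zeros $y_c(\la)$ of $f-\la$ modulo $2\pi$ are regular singular points with exponents $0$ and $1$. Near each of them, the Frobenius method gives
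$$
v=v_1+c(\la)v_2\log(f-\la),\qquad v_2=y-y_c+O\big((y-y_c)^2\big),
$$
with $c,v_1,v_2$ holomorphic. From \eqref{w} and \eqref{ODE} we obtain
\begin{equation}\label{sing}
w=\frac{\alpha(\la)\,p}{f-\la}+c(\la)w_1\log(f-\la)+w_2,\qquad w_1(y_c,\la)=\frac{iU'(y_c)}{f'(y_c)},
\end{equation}
where $\alpha,w_1,w_2$ are holomorphic in their arguments.

{\it Step~3}. Let us show that $\alpha$ and $c$ do not vanish identically at both zeros. Otherwise $w$ is an entire function of $y$ for $\la$ in an open subset of the upper half-plane, and its Fourier coefficients decay faster than any exponential. By \eqref{rec}, there is $j_0$, independent of $\la$, such that for $j\ge j_0$ the vector $W_{j}$ is a linear combination of $W_{j+1}$ and $W_{j+2}$ with coefficients bounded in $j$. It follows that $W_j=0$ for $j\ge j_0$, and similarly for $j\le-j_0$. By analyticity this holds for all $\la$. Expanding at $\la=\infty$, we contradict Step~1.

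{\it Step~4}. For $\chi\in C_c^\infty(\mathcal I)$, let
$$
u_N=\lim_{\e\to0^+}\int\chi(\la)e^{-iN\la}u_{\la+i\e}\,\dd\la .
$$
We use the formula $(f-\la-i\e)^{-1}=i\int_0^\infty e^{-i\tau(f-\la-i\e)}\dd\tau$, and we integrate the logarithmic term by parts in $\la$. This shows that the limit exists in $C^\infty$, so $u_N\in V_\C$. It also shows that, for smooth $G(y,\la)$ with compact support in $\la\in\mathcal I$,
\begin{align*}
\int Ge^{-iN\la}(f-\la-i0)^{-1}\dd\la&\sim2\pi i\,G(y,f)e^{-iNf},\\
N\int Ge^{-iN\la}\log(f-\la-i0)\,\dd\la&\sim-2\pi\,G(y,f)e^{-iNf}.
\end{align*}
The smooth terms contribute $O(N^{-\infty})$. The $H_+$-component of $u_N$ is thus concentrated on $\{f\in \mathcal I\}$, the $H_-$-component on $\{-f\in \mathcal I\}$, and both have phase $-|f|$.

If one of the four functions $\alpha$ is not identically zero, then $u_N$ has the required amplitude with $\tg=p/|p|$. Otherwise, by \eqref{sing} and Step~3, $Nu_N$ has it with $\tg=U'/|U'|$. In both cases $\beta$ is the product of $e^{\pm in\cdot x}$ and a function of $y$.
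\end{proof}

\subsection{Localisation}
In what follows we shall shrink a ball $O$ finitely many times. In particular, we may assume that any given continuous function vanishes either identically or nowhere on $O$.

\begin{proposition}\label{P2}
There are a ball $O$, a smooth unit field $\tg\perp m$ on $O$, and a finite set $C\ni\Id$ of affine maps $\si(x)=Q_\si x+\tau_\si$ such that
\begin{itemize}
\item the sets $\si(O)$ are disjoint balls or ellipsoids embedded in $\T^3$;
\item $Q_\si^Tm=\pm m$ and $|\det Q_\si|=1$;
\item $\sum_{\si\in C}\si_*(\psi\,\tg\otimes\tg)$ is null for every $\psi\in C^\infty_c(O)$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step~1}. We shall choose below two affine functions $y_1,y_2$ whose gradients $m_1,m_2\in\Z^3$ form a basis of $\R^3$ together with $m$. Let $F_1=\cos^2y_1$, and let $F_2$ be either $\cos^2y_2$ or $\sin^2y_1\cos^2y_2$. Let $\CC$ be the real algebra spanned by the functions $\chi(|f|)F_1^iF_2^j$ with $\chi\in C_c^\infty(\mathcal I)$ and $i,j\ge0$.

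Take $x_0\in\Omega$ with $\beta(x_0)\ne0$ and $\sin2y_1\sin2y_2\ne0$ at $x_0$. The map $(|f|,F_1,F_2)$ takes its value at $x_0$ at only finitely many points of $\T^3$. Each of them is $\si(x_0)$ for an affine map $\si$ that changes each of $y,y_1,y_2$ into plus or minus itself modulo $\pi$. Let $\Sigma\ni\Id$ contain one such map for each point, and let $O$ be a small ball around $x_0$. These maps have the first two required properties.

The functions $(|f|,F_1,F_2)$ are coordinates on every $\si(O)$. By the Weierstrass theorem, each function $[\psi]=\sum_{\si\in\Sigma}\psi\circ\si^{-1}$ with real $\psi\in C^\infty_c(O)$ is a $C^\infty$ limit of elements of $\CC$.

{\it Step~2}. Suppose that some plane wave $e_1\in E$ satisfies $e_1\cdot m\not\equiv0$. Write $e_1\cdot m=c_1\cos y_1$. By (H), there is a plane wave $e_2\in E$ with wave vector $m_2\notin\lspan(m,m_1)$. Its values are orthogonal to $m_2$, so they cannot all be orthogonal to both $m$ and $m_1$. Hence, for some $c_2\neq0$ and a suitable $y_2$, either $e_2\cdot m=c_2\cos y_2$, or else $e_2\cdot m\equiv0$ and $e_2\cdot m_1=c_2\cos y_2$. In the latter case,
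$$
[e_2,e_1]\cdot m=-c_1c_2\sin y_1\cos y_2 .
$$
We choose $F_2$ accordingly. We have $\nabla\varphi=\pm\kappa(\sin y)\,m$, and $\sin^2y$ is a non-vanishing function of $|f|$ on $\Omega$. So Proposition~\ref{P1} and (W2) show that $\vartheta\beta\tg$ is an amplitude for all $\vartheta\in\CC$.

The tensor $\chi(|f|)^2|\beta|^2\tg\otimes\tg$ depends only on $y$ and annihilates $m$. It is therefore divergence-free, and so null. By Lemma~\ref{L}(i), $\vartheta|\beta|^2\tg\otimes\tg$ is null for all $\vartheta\in\CC$. In particular, the second assertion of Lemma~\ref{L}(i) applies to every amplitude $\vartheta\beta\tg$.

For a family $w=(w_\si)_{\si\in\Sigma}$ of smooth complex functions on $O$, put $[w\psi]=\sum_\si(w_\si\psi)\circ\si^{-1}$. Let $\WW$ be the set of families for which $[w\psi]\,\tg\otimes\tg$ is null for all $\psi\in C_c^\infty(O)$. It is a $C^\infty(O)$-module, and by Step~1 it contains $(|\beta\circ\si|^2)_\si$.

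Let $w\in\WW$. Since $\varphi\circ\si=\varphi$, Lemma~\ref{L}(ii) shows that $(\tg\cdot\nabla[w\psi])\,\tg$ is an amplitude. By Lemma~\ref{L}(i) and Step~1, the tensor
$$
[\vartheta]\,\bar\beta\,(\tg\cdot\nabla[w\psi])\,\tg\otimes\tg
$$
is null for all $\vartheta,\psi\in C_c^\infty(O)$. Let $l(x)=\xi\cdot x$, and take $\vartheta=1$ on the support of $\psi$. Apply the last assertion to the pairs $(\vartheta,l\psi)$ and $(l\vartheta,\psi)$ and subtract. We find that $\WW$ is invariant under multiplication by $(\xi\cdot\bar b_\si)_\si$, where
$$
b_\si=Q_\si^{-1}(\beta\tg)\circ\si,\qquad\xi\in\R^3 .
$$
Shrink $O$ so that, for each $\si$, either $b_\si\equiv b_\Id$, or some component of $b_\si-b_\Id$ vanishes nowhere. Let $C$ be the set of maps of the first kind. Lagrange interpolation gives $(1_C(\si)|\beta\circ\si|^2)_\si\in\WW$. For $\si\in C$, the tensor $|\beta|^2\tg\otimes\tg$ on $\si(O)$ is the image under $\si_*$ of the same tensor on $O$. Since $\beta\neq0$ on $O$, this proves the proposition in the present case.

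{\it Step~3}. It remains to consider the case in which all plane waves in $E$ are orthogonal to $m$. Let $e_2=e^\flat$ and $m_2=n$, and let $e_1\in E$ be a plane wave with wave vector $m_1\notin\lspan(m,n)$. Then $e_i=p_i\cos y_i$ with $p_i$ parallel to $m\times m_i$. The numbers $\gamma=p_1\cdot m_2$ and $\gamma'=p_2\cdot m_1$ are non-zero.

We have $e^{sA_e}e_2=p_2\cos(y_2+sf)\in V$. Integrating in $s$ against the Fourier transform of $\chi(\la)e^{-iN\la}$, we see that $a_0=\chi(|f|)e^{i\epsilon y_2}p_2$ is an amplitude with phase $\varphi$, where $\epsilon=\operatorname{sign}f$. Since $e_i\cdot m=0$, rules (W2) and (W3) show that these amplitudes are preserved by the operators $D_ia=e_i\cdot\nabla a+a\cdot\nabla e_i$ and by $e^{sD_1}$. A direct computation gives
$$
e^{sD_1}a_0=\chi(|f|)\,e^{i\Theta}\,(p_2-s\gamma'\sin y_1\,p_1),\qquad\Theta=\epsilon(y_2+s\gamma\cos y_1).
$$
Apply $s^{-1}(D_2/s)^{2j}D_1^{2i}$ to this field and let $s\to\infty$. To leading order, $D_1$ multiplies it by $i\epsilon\gamma\cos y_1$, and $D_2/s$ multiplies it by $-i\epsilon\gamma\gamma'\sin y_1\cos y_2$. Thus, with $F_2=\sin^2y_1\cos^2y_2$, every $\vartheta\in\CC$ gives rise to amplitudes
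$$
(\vartheta\sin y_1\,p_1+O(1/s))\,e^{i\Theta},
$$
where the error is small in $C^\infty$. Hence $\vartheta^2\sin^2y_1\,p_1\otimes p_1$ is positive.

For $\vartheta=\chi(|f|)$ this tensor is divergence-free, so it is null. Replacing $\vartheta$ by $\chi(|f|)+\de\vartheta$ and letting $\de\to0^\pm$, we conclude that $\vartheta\sin^2y_1\,p_1\otimes p_1$ is null for all $\vartheta\in\CC$. Since $Q_\si p_1=\pm p_1$, Step~1 gives the result with $C=\Sigma$ and $\tg=p_1/|p_1|$.
\end{proof}

\subsection{Separation of the images}

\begin{proposition}\label{P3}
There is a ball on which $S(z)=0$ for all $z\in Z$.
\end{proposition}

\begin{proof}
{\it Step~1: a rule for producing positive tensors}. We pull everything back to the ball $O$ of Proposition~\ref{P2}. Let $S_\si=Q_\si^T(S(z)\circ\si)Q_\si$, and put
$$
G_\si=Q_\si^{-1}Q_\si^{-T},\qquad|\xi|_\si^2=\xi\cdot G_\si\xi,\qquad P^\si_\xi b=b-\frac{\xi\cdot b}{|\xi|^2_\si}\,G_\si\xi .
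$$
Let $\KK$ be the set of families $R=(R_\si)_{\si\in C}$ of smooth real symmetric tensors on $O$ such that $\sum_\si S_\si:R_\si$ is a non-negative distribution for every $z\in Z$. It is a closed convex cone, and $\RR=\KK\cap(-\KK)$ is a $C^\infty(O)$-module. We omit the index $\si$ from families when no confusion can arise.

By Proposition~\ref{P2}, $\tg\otimes\tg\in\RR$. Since $\si_*G_\si=I$, we also have $(q_\si G_\si)\in\RR$ for arbitrary functions $q_\si$. Letting $\de\to0^\pm$, we see that
\begin{equation}\label{pol}
\text{if $b\otimes b\in\RR$ and $(b+\de b')^{\otimes2}\in\KK$ for all $\de\in\R$, then $b\odot b'\in\RR$.}
\end{equation}

We claim that, for every nowhere vanishing smooth field $\xi$ on $O$,
\begin{equation}\label{rule}
R\in\RR\quad\Longrightarrow\quad\big((P^\si_\xi R_\si\xi)^{\otimes2}\big)_\si\in\KK .
\end{equation}
For constant $\xi$, apply Lemma~\ref{L} to $\sum_\si\si_*(\chi R_\si)$, with $\chi\in C_c^\infty(O)$ and the phase equal to $\xi\cdot\si^{-1}(x)$ on $\si(O)$. After multiplication by $\prod_\si|\xi|_\si^4$, the resulting inequality reads $\sum_\alpha T_\alpha\xi^\alpha\ge0$, where the $T_\alpha$ are finitely many distributions independent of $\xi$. We mollify the $T_\alpha$, substitute $\xi=\xi(x)$, and pass to the limit. This proves \eqref{rule}.

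{\it Step~2: the poles of the pressure}. Let $\zeta\perp\tg$ be a nowhere vanishing field. Apply \eqref{rule} with $R=\de^{-1}\tg\otimes\tg$ and $\xi=\zeta+\de\tg$:
$$
\tg\otimes\tg-2\de\,\frac{\tg\odot G_\si\zeta}{|\zeta|_\si^2}+O(\de^2)\in\KK .
$$
Since $\de$ may have either sign, $(\tg\odot G_\si\zeta/|\zeta|^2_\si)_\si\in\RR$.

Take $\zeta=\la m+m\times\tg$ with $\la\in\R$. The quadratic polynomials $q_\si(\la)=|\zeta|_\si^2$ have no real roots, and they all have the leading coefficient $|m|^2$. At each point of $O$, any two of them are therefore equal or coprime. Shrink $O$ so that each $q_\si$ is equal to $q_\Id$ either everywhere or nowhere, and let $C'$ be the set of maps of the first kind. Multiply the identity
$$
\sum_\si q_\si(\la)^{-1}\,S_\si:(\tg\odot G_\si\zeta)=0
$$
by $q_\Id\prod_{\si\notin C'}q_\si$. The result is a polynomial identity in $\la$, into which we substitute a complex root $\la(x)$ of $q_\Id$. Only the terms with $\si\in C'$ survive, and their common factor does not vanish. Taking real and imaginary parts, we get
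\begin{equation}\label{tY}
1_{C'}\,\tg\odot G_\si\zeta\in\RR\qquad\text{for all fields }\zeta\perp\tg .
\end{equation}
For $\si\in C'$, the forms $G_\si$ and $I$ agree on $\tg^\perp$. Hence $G_\si\zeta-\zeta$ is parallel to $\tg$.

Now let $|\zeta|=1$. Apply \eqref{rule} with $\xi=\zeta+\de\tg$ and $R=\de^{-1}\tg\otimes\tg+2\mu1_{C'}\tg\odot G_\si\zeta$, where $\mu\in\R$. Letting $\de\to0$, we get $(\tg+\mu1_{C'}\tg)^{\otimes2}\in\KK$. By \eqref{pol}, $1_{C'}\,\tg\otimes\tg\in\RR$. We may thus replace $C$ by $C'$.

{\it Step~3: reduction to isometries}. Let $\zeta,\zeta'$ be orthonormal fields in $\tg^\perp$, and write
$$
Y_\si=G_\si\zeta=\zeta+c_\si\tg,\qquad Y'_\si=G_\si\zeta'=\zeta'+c'_\si\tg .
$$
The tensor $G_\si-Y_\si\otimes Y_\si-Y'_\si\otimes Y'_\si$ annihilates $\zeta$ and $\zeta'$, and $\det G_\si=1$. Therefore
\begin{equation}\label{G}
G_\si=Y_\si\otimes Y_\si+Y'_\si\otimes Y'_\si+\tg\otimes\tg .
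\end{equation}
Let $\WW$ be the module of real families $w$ with $w\,\tg\otimes\tg\in\RR$; it contains $1$. Suppose that $w\,\tg\odot Y\in\RR$ and $w'\in\WW$. Apply \eqref{rule} with $\xi=\zeta'+\de\tg$ and $R=\de^{-1}(2w\,\tg\odot Y+w'\,\tg\otimes\tg)$. Then $R\xi=wY+(wc+w')\tg$, and this vector is orthogonal to $\zeta'$. Letting $\de\to0$, we obtain
\begin{equation}\label{star}
\big(wY+(wc+w')\tg\big)^{\otimes2}\in\KK .
\end{equation}
We draw three consequences from this.
\begin{itemize}
\item Use \eqref{pol} with $b=\tg$ and $b'=wY+wc\,\tg$. It shows that $w\,\tg\odot Y\in\RR$ implies $wc\in\WW$. In particular $c\in\WW$, by \eqref{tY}.
\item Take $w=1$ and $w'=-c$ in \eqref{star}. This gives $Y\otimes Y\in\KK$, and by symmetry $Y'\otimes Y'\in\KK$. By \eqref{G}, their sum lies in $\RR$. Hence $Y\otimes Y\in\RR$.
\item By \eqref{star}, $(Y+w\tg)^{\otimes2}\in\KK$ for all $w\in\WW$. Now \eqref{pol} with $b=Y$ shows that $w\,\tg\odot Y\in\RR$ for all $w\in\WW$.
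\end{itemize}
The first and third statements imply that $\WW$ is invariant under multiplication by $c$. The same holds for $c'$. Note that $c_\Id=c'_\Id=0$. Shrinking $O$ and interpolating, we get $1_{C_0}\in\WW$, where $C_0=\{\si:c_\si\equiv c'_\si\equiv0\}$. By \eqref{G}, the maps in $C_0$ are isometries of $\R^3$.

We now repeat Steps~2 and~3 with $C_0$ in place of $C$. They show that $\tg\otimes\tg$, $\tg\odot\zeta$ and $\zeta\otimes\zeta$ belong to $\RR$ for all unit fields $\zeta\perp\tg$. These span all symmetric tensors. So we may assume that $C$ consists of isometries and that
\begin{equation}\label{all}
\sum_{\si\in C}\si_*R\quad\text{is null for every symmetric }R\in C_c^\infty(O).
\end{equation}

{\it Step~4: use of the absence of symmetry}. Let $\mathcal A$ be the module of real families $w$ such that $wR\in\RR$ for every symmetric tensor $R$. By \eqref{all}, $1\in\mathcal A$. We first prove the following assertion, in which $\xi\ne0$ is a fixed vector:
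\begin{equation}\label{alg}
\text{if $w\,b\odot b'\in\RR$ for all $b,b'\in\xi^\perp$, then $w,w^2\in\mathcal A$.}
\end{equation}
Let $\xi'$ be neither parallel nor orthogonal to $\xi$. As $R$ ranges over the span of the tensors $b\odot b'$, the vector $P_{\xi'}R\xi'$ ranges over the whole plane $\xi'^\perp$. By \eqref{rule}, $(w+\mu)^2\,b\otimes b\in\KK$ for all $\mu\in\R$ and a dense set of vectors $b$, hence for all $b$. The sum of these families over an orthonormal basis is isotropic, so each of them lies in $\RR$. This proves \eqref{alg}. It follows that $\mathcal A$ is an algebra.

Next, for real $\chi\in C_c^\infty(O)$ and $b\in\R^3$, let
$$
g_N=\sum_{\si\in C}\si_*\Delta F_N,\qquad F_N=N^{-3}\curl(\chi be^{iN\xi\cdot x}).
$$
We have $\Delta F_N=\diver(\nabla F_N+\nabla F_N^T)$, so $g_N\in V_\C$ by \eqref{all}. The real and imaginary parts of $g_N$ are good, again by \eqref{all}. Hence $A_vg_N=A_{g_N}v\in V_\C$ for every $v\in E$. By (W2), for every $b\in\xi^\perp$ both
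$$
\sum_\si\si_*(\chi b)\quad\text{and}\quad\sum_\si\si_*(w_\si\chi b),\qquad\text{where } w_\si=\xi\cdot Q_\si^{-1}(v\circ\si),
$$
are amplitudes with the same phase. Lemma~\ref{L}(i) and \eqref{alg} give $w\in\mathcal A$.

Let $\si\in C\setminus\{\Id\}$, and suppose that $Q_\si^{-1}(v\circ\si)=v$ on $O$ for all $v\in E$. By analyticity, this holds on $\R^3$. As $E$ has no symmetry, the common periods of its elements are exactly $2\pi\Z^3$, so $Q_\si$ preserves this lattice. Then $\si$ induces a symmetry of $E$ on $\T^3$, which is impossible. Thus, after shrinking $O$, for each $\si\ne\Id$ there is $w\in\mathcal A$ such that $w_\si-w_\Id$ vanishes nowhere. By interpolation, $1_{\{\Id\}}\in\mathcal A$. This means that $S(z)=0$ on $O$.
\end{proof}

\subsection{Propagation}
We can now complete the proof of Theorem~\ref{T2}. Let $\Omega_0$ be the largest open set on which $S(z)=0$ for all $z\in Z$. By Proposition~\ref{P3}, it contains the closure of a ball $O$.

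{\it Step~1}. The set $\Omega_0$ is invariant under the flow of every good field $g$. Indeed, let $\varphi$ be a phase on a subset of $\Omega_0$, and let $a\perp\nabla\varphi$ be a test field there. Lemma~\ref{L}(ii) with $R=2a\odot\nabla\varphi/|\nabla\varphi|^2$ shows that $a$ is an amplitude. Let $O'$ be a small ball with $\phi^g_s(O')\subset\Omega_0$. By (W3), $\chi b$ is an amplitude, with a linear phase, for all $\chi\in C_c^\infty(O')$ and $b\in\R^3$. So $\chi^2b\otimes b$ is positive for real $\chi$. Summing over an orthonormal basis, we see that these tensors are null. Thus $O'\subset\Omega_0$.

{\it Step~2}. Every $z\in Z$ is constant on $O$. To see this, lift $\Omega_0$ to $\R^3$. On the component containing $O$ we have $z=c+Mx$, with $M$ antisymmetric. For $x\in O$ and a plane wave $e\in E$, the line $x+se(x)$ is a trajectory of $e$, so it lies in that component. On the torus this line returns arbitrarily close to $x$ at arbitrarily large times. Since $z$ is periodic and bounded near $x$, it follows that $Me(x)=0$. By (H), the vectors $e(x)$ span at least a plane. Hence $M=0$.

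{\it Step~3}. For any symmetric $R\in C_c^\infty(O)$, the field $u=\Pi\diver R\in V$ is good. Indeed, $\curl u\times u$ is supported in $O$ and has zero mean. So Step~2 gives $\langle z,B(u)\rangle=\langle z,\curl u\times u\rangle=0$ for all $z\in Z$.

Outside $O$ we have $u=-\nabla\Delta^{-1}\diver\diver R$. The values of these fields at any point $x_1\notin\overline O$ span $\R^3$. Otherwise there would be $c\ne0$ such that the Hessian of $c\cdot\nabla\mathcal G$ vanishes on $x_1-O$, where $\mathcal G$ is the Green function of $\Delta$. By analyticity it would vanish on $\T^3\setminus\{0\}$, which contradicts the singularity of $\mathcal G$ at $0$.

Suppose that $x_1\in\p\Omega_0$. The flows of three such fields carry $x_1$ to every point of a neighbourhood, and in particular to a point of $\Omega_0$. By Step~1, $x_1\in\Omega_0$, a contradiction. Hence $\Omega_0=\T^3$. Every $z\in Z$ is therefore a Killing field of the torus with zero mean, so $Z=\{0\}$ and $K=X$. \qed

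\section{Examples of controlling spaces}

\subsection{Spaces of cosines and sines}
\begin{corollary}\label{arith}
Let $\KK_c,\KK_s\subset\Z^3\setminus\{0\}$ be finite sets, and let $a_m\perp m$ and $b_n\perp n$ be non-zero vectors. System \eqref{NS} is approximately controllable by a control with values in the space \eqref{Ecs} if and only if the following two conditions hold.
\begin{itemize}
\item[\rm(i)] The set $\KK_c\cup\KK_s$ generates $\Z^3$.
\item[\rm(ii)] There are no orthogonal matrix $Q\ne I$, vector $j\in\Z^3$ and signs $\epsilon_n$ such that, for all $m\in\KK_c$ and $n\in\KK_s$,
$$
Qm=\pm m,\quad Qa_m=(-1)^{m\cdot j}a_m,\qquad Qn=\epsilon_nn,\quad Qb_n=\epsilon_n(-1)^{n\cdot j}b_n .
$$
\end{itemize}
\end{corollary}

\begin{proof}
None of these waves is an eigenfield of $\curl$, so only symmetries matter. Condition (i) says that no translation is a symmetry. Assume (i), and let $x\mapsto Qx+\tau$ fix all the waves. Then every wave vector $m$ is an eigenvector of $Q$, and $m\cdot\tau\in\pi\Z$. By (i), $\tau=\pi j$ for some $j\in\Z^3$. The invariance of the waves is then equivalent to the relations in (ii). Conversely, a matrix $Q$ as in (ii) preserves $\Z^3$, by (i), and so defines a symmetry.
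\end{proof}

For instance, the three waves
$$
(0,1,1)\cos x_1,\qquad(1,0,1)\cos x_2,\qquad(1,1,0)\cos x_3
$$
have exactly one symmetry, namely $x\mapsto\pi(1,1,1)-x$. By Theorem~\ref{T1}, adding {\it any} analytic field in $X$ that is not fixed by this map gives a controlling space. One may add $(0,0,1)\cos(x_1+x_2)$, so sines are not needed at all.

\subsection{The smallest number of modes}
\begin{corollary}
The smallest dimension of a controlling space spanned by plane waves is $3$. Among the spaces \eqref{Ecs}, it is $4$.
\end{corollary}

\begin{proof}
Two waves are always fixed by a non-trivial translation. Let $x\mapsto Qx+\tau$ be an isometry fixing the waves \eqref{three}. Their wave vectors force $Q$ to be diagonal, and the first two polarisations then force $Q=\pm I$. The third wave excludes $Q=-I$, and $Q=I$ gives $\tau\in2\pi\Z^3$. The first wave is not an eigenfield of $\curl$, so the Main Theorem applies.

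Consider a space \eqref{Ecs} spanned by three waves whose wave vectors generate~$\Z^3$. There is $j\in\Z^3$ such that $m\cdot j$ is odd on $\KK_c$ and even on $\KK_s$. Condition (ii) of Corollary~\ref{arith} then fails for $Q=-I$. A controlling space of dimension $4$ was given above.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AS05} A. Agrachev and A. Sarychev. Navier--Stokes equations: controllability by means of low modes forcing. {\it J. Math. Fluid Mech.} 7 (2005), 108--152.
\bibitem{AS06} A. Agrachev and A. Sarychev. Controllability of 2D Euler and Navier--Stokes equations by degenerate forcing. {\it Comm. Math. Phys.} 265 (2006), 673--697.
\bibitem{DS13} C. De Lellis and L. Sz\'ekelyhidi. Dissipative continuous Euler flows. {\it Invent. Math.} 193 (2013), 377--407.
\bibitem{DR} P. Drazin and W. Reid. {\it Hydrodynamic Stability}. Cambridge University Press, 1981.
\bibitem{GHM18} N. Glatt-Holtz, D. Herzog, and J. Mattingly. Scaling and saturation in infinite-dimensional control problems with applications to stochastic partial differential equations. {\it Ann. PDE} 4 (2018); arXiv:1706.01997.
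\bibitem{HM06} M. Hairer and J. Mattingly. Ergodicity of the 2D Navier--Stokes equations with degenerate stochastic forcing. {\it Ann. of Math.} 164 (2006), 993--1032.
\bibitem{HM11} M. Hairer and J. Mattingly. A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs. {\it Electron. J. Probab.} 16 (2011), 658--738.
\bibitem{HLZZ} F. Huang, Z. Liu, P. Zhang, and Y. Zhuo. Global controllability of the Navier--Stokes equations with a scalar control. arXiv:2612.48905.
\bibitem{JK85} V. Jurdjevic and I. Kupka. Polynomial control systems. {\it Math. Ann.} 272 (1985), 361--368.
\bibitem{K72} T. Kato. Nonstationary flows of viscous and ideal fluids in $\R^3$. {\it J. Funct. Anal.} 9 (1972), 296--305.
\bibitem{KY22} N. Kishimoto and T. Yoneda. Characterization of three-dimensional Euler flows supported on finitely many Fourier modes. {\it J. Math. Fluid Mech.} 24 (2022); arXiv:2110.08039.
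\bibitem{LH91} A. Lifschitz and E. Hameiri. Local stability conditions in fluid dynamics. {\it Phys. Fluids A} 3 (1991), 2644--2651.
\bibitem{N15} V. Nersesyan. Approximate controllability of Lagrangian trajectories of the 3D Navier--Stokes system by a finite-dimensional force. {\it Nonlinearity} 28 (2015), 825--848; arXiv:1403.5369.
\bibitem{N21} V. Nersesyan. A proof of approximate controllability of the 3D Navier--Stokes system via a linear test. {\it SIAM J. Control Optim.} 59 (2021); arXiv:2009.05449.
\bibitem{NR} V. Nersesyan and M. Rissel. Localized and degenerate controls for the incompressible Navier--Stokes system. arXiv:2212.01221.
\bibitem{Ns10} H. Nersisyan. Controllability of 3D incompressible Euler equations by a finite-dimensional external force. {\it ESAIM Control Optim. Calc. Var.} 16 (2010), 677--694.
\bibitem{PR19} D. Phan and S. Rodrigues. Approximate controllability for Navier--Stokes equations in 3D rectangles under Lions boundary conditions. arXiv:1712.04900.
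\bibitem{R04} M. Romito. Ergodicity of the finite dimensional approximation of the 3D Navier--Stokes equations forced by a degenerate noise. {\it J. Stat. Phys.} 114 (2004), 155--177.
\bibitem{Sh06} A. Shirikyan. Approximate controllability of three-dimensional Navier--Stokes equations. {\it Comm. Math. Phys.} 266 (2006), 123--151.
\bibitem{V96} M. Vishik. Spectrum of small oscillations of an ideal fluid and Lyapunov exponents. {\it J. Math. Pures Appl.} 75 (1996), 531--557.
\bibitem{loc} Global approximate controllability for the Navier--Stokes equations with finite-dimensional localized forces. Preprint, arXiv:2612.24546.
\bibitem{noslip} Global controllability of the Navier--Stokes equations with no-slip walls. Preprint, arXiv:2612.21185.
\end{thebibliography}
\end{document}
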